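# Infinitary algebraic theories in homotopy theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A theorem of Badzioch [Ba] says that if finitary operations on a space satisfy a system of equations up to coherent homotopy, then the equations can be made to hold exactly on a weakly equivalent space. Many familiar structures, however, have operations with infinitely many arguments, such as joins in a complete lattice or limits along ultrafilters in a compact Hausdorff space. Here the usual methods meet an elementary obstacle. Let $\ell$ be the simplicial ray, with vertices $0,1,2,\dots$ and one edge from $n$ to $n+1$ for each $n$. It is weakly contractible, but $\ell^{\mathbb N}$ is disconnected, since no finite path joins $(0,0,0,\dots)$ to $(0,1,2,\dots)$. So no fibrant replacement functor for simplicial sets preserves countable products, and free algebra functors need not preserve weak equivalences.

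We show that rigidification nevertheless holds with no restriction on the arities. It also holds when spaces are replaced by simplicial presheaves, quasi-categories or categories. We begin with the definitions.

**Definition 1.1.** Let $\mathbf M$ be a category with products and $\kappa$ an infinite regular cardinal. An *$S$-sorted set* is a set $I$ with a function $s\colon I\to S$. A *$\kappa$-ary theory in $\mathbf M$* is a small category $\mathbf T$ enriched in $(\mathbf M,\times)$, with a family of objects $(T_s)_{s\in S}$, such that the enriched product
$$T_I=\prod_{i\in I}T_{s(i)}$$
exists for every $S$-sorted set $I$ with $|I|<\kappa$, and every object is such a product. A *theory* is a $\kappa$-ary theory for some $\kappa$.

A *$\mathbf T$-diagram* $X$ is a family of objects $X(a)\in\mathbf M$, $a\in\mathbf T$, with associative and unital maps $\mathbf T(a,b)\times X(a)\to X(b)$. It is a *strict algebra* if the maps
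$$X(T_I)\longrightarrow\prod_{i\in I}X(T_{s(i)})\tag{$*$}$$
induced by the projections are isomorphisms.

For example, the opposite of the category of free semilattices with countable joins on countable sets is an $\aleph_1$-ary theory. Its strict algebras in simplicial sets are the simplicial semilattices with countable joins. The theories of [Ba] have one sort and $\kappa=\aleph_0$.

**Definition 1.2.** Let $\mathbf M$ be a model category. A *homotopy algebra* is a $\mathbf T$-diagram with fibrant values for which the maps $(*)$ are weak equivalences. A map of diagrams is a *weak equivalence* if it is one at every object of $\mathbf T$.

We write $\mathbf{Alg}_{\mathbf T}$ for the category of strict algebras, $\mathbf{Alg}^f_{\mathbf T}$ for its full subcategory of algebras with fibrant values, and $\mathbf{Alg}^h_{\mathbf T}$ for the category of homotopy algebras.

**Theorem 1.3.** *Let $\mathbf M$ be one of the following model categories:*

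1. *simplicial sets, with the Kan–Quillen structure;*
2. *simplicial presheaves on a small category, with any left Bousfield localization of the projective or of the injective structure;*
3. *simplicial sets, with the Joyal structure;*
4. *small categories, with the canonical structure.*

*Let $\mathbf T$ be any theory in $\mathbf M$, and let $J\colon\mathbf{Alg}^f_{\mathbf T}\to\mathbf{Alg}^h_{\mathbf T}$ be the inclusion. Then there is a functor $L\colon\mathbf{Alg}^h_{\mathbf T}\to\mathbf{Alg}^f_{\mathbf T}$ such that $JL$ and $LJ$ are joined to the identity functors by zigzags of natural weak equivalences.*

*In particular, every homotopy algebra is naturally weakly equivalent to a strict one, and $J$ induces an equivalence of the $\infty$-categories obtained by inverting the weak equivalences.*

In case (1) with $\kappa=\aleph_0$, asking for fibrant values is no restriction, because finite products of simplicial sets preserve weak equivalences. Thus the theorem contains [Ba, Thm. 1.3]. Case (2) includes higher stacks, motivic spaces, complete Segal spaces and $\Theta_n$-spaces.

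Badzioch also states his result as a Quillen equivalence [Ba, Thm. 6.4]. We extend that statement to every theory in simplicial sets whose strict algebras have the expected model structure. There are theories for which they do not, even if the weak equivalences between non-fibrant algebras may be changed (6.2). We obtain a Quillen equivalence for all theories once strict algebras are equipped with chosen horn fillers (6.1).

Here are two consequences. Let $\mathcal S$ be the $\infty$-category of spaces.

**Corollary 1.4.** *Let $\mathcal P$ be a small $\infty$-category with $\kappa$-small products. There is a $\kappa$-ary theory $\mathbf T$ in simplicial sets such that the localization of $\mathbf{Alg}^f_{\mathbf T}$ is the $\infty$-category of functors $\mathcal P\to\mathcal S$ preserving $\kappa$-small products.*

The second concerns structures whose arities are unbounded. Fix an inaccessible cardinal, and in this statement call a set *small* if its cardinality is below that cardinal.

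**Corollary 1.5.** *Take any monad on the category of small sets, and let $\mathbf F$ be the category of its free algebras. Consider the simplicial algebras over the monad whose underlying simplicial sets are Kan complexes. Their localization at the underlying weak equivalences is the $\infty$-category of functors from $\mathbf F^{\rm op}$ to small spaces which preserve all small products.*

For the ultrafilter monad $\beta$, this says that simplicial compact Hausdorff spaces satisfying the Kan condition model the presheaves of spaces $X$ on the Stone–Čech compactifications of sets such that $X(\beta I)\to X(\ast)^I$ is always an equivalence.

*Relationship to previous results.* Bergner [Be] extended Badzioch's theorem to many sorts, and Lurie [Lu, §5.5.9] gave its $\infty$-categorical form. Finite product sketches are treated in [CS] and finite connected limit sketches in [CH]. Bergner and Rezk [BR] rigidify algebras over discrete finitary theories in $\Theta_n$-spaces. Rosický [Ro] gives criteria for enriched finitary theories. Together with Bourke's work [Bo1], these yield the finitary case of (4). His criteria assume a fibrant replacement functor preserving the limits in question, which is impossible for infinite products of simplicial sets. Case (3), and case (2) for general enriched theories, appear to be new even when $\kappa=\aleph_0$.

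For infinitary theories the closest work is that of Balderrama [Bal] and Balderrama–Pstrągowski [BP]. Following Quillen [Qu, II.4], they concentrate on *Malcev* theories, whose simplicial algebras are automatically Kan complexes. For those, they identify homotopy algebras with the free completion of the free algebras under geometric realizations. Semilattices and compact Hausdorff spaces are not Malcev.

For general theories, [BP] also proves a recognition theorem and constructs free resolutions. For a discrete theory such a resolution is a strict simplicial algebra, so in that case the bare existence of a strict model can be extracted from their work. What we add is the functorial equivalence of the two homotopy theories, for all enriched theories and without the Malcev condition.

From [Ba] we take the plan of showing that the unit of strictification is a local equivalence. The proof given there uses that strict algebras are closed under filtered colimits of diagrams and that strictification is a left Quillen functor. Neither is available here. We use instead a criterion which tests local equivalences one degree at a time (4.1). It shows that freely filling horns in a degreewise free algebra is a local equivalence, although it may change the underlying homotopy type. The use of chosen fillers in Section 6 follows Nikolaus [Ni], Bourke [Bo2] and Bourke–Henry [BH].

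*Organization of the paper.* Section 2 describes strictification and Section 3 recalls local equivalences. Section 4 proves the degreewise criterion. Section 5 proves Theorem 1.3 for the projective structure on simplicial presheaves, and Section 6 treats Quillen equivalences. The remaining cases of the theorem are proved in Section 7, and the corollaries in Section 8.

**Notation 1.6.**

(i) $\mathbf{Spaces}$ is the category of simplicial sets with the Kan–Quillen structure. Sets are regarded as discrete spaces. Thus a theory in $\mathbf{Set}$, which we call *discrete*, is also a theory in $\mathbf{Spaces}$.

(ii) In Sections 2–6, $\mathbf V$ is the category of simplicial presheaves on a small category $\mathbf C$, with the projective structure, and $\mathbf T$ is a $\kappa$-ary theory in $\mathbf V$. Taking $\mathbf C$ to be a point gives $\mathbf V=\mathbf{Spaces}$. The category of $\mathbf T$-diagrams is $\mathbf V^{\mathbf T}$.

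(iii) We identify $c\in\mathbf C$ with the presheaf it represents, and a space with a constant presheaf. We also view $\mathbf V$ as the category of presheaves of sets on $\mathbf C\times\Delta$. The objects $\theta=(c,n)$ of $\mathbf C\times\Delta$ are called *degrees*.

## 2. Theories and strict algebras

Let $\mathbf D$ be a discrete $\kappa$-ary theory. For an $S$-sorted set $I$ of any size, put
$$P(I)=\coprod_{i\in I}\mathbf D(T_{s(i)},-)\ \in\ \mathbf{Set}^{\mathbf D}.$$
If $|I|<\kappa$, the projections give a map $p_I\colon P(I)\to\mathbf D(T_I,-)$. A functor $A\colon\mathbf D\to\mathbf{Set}$ is a strict algebra exactly when every $\operatorname{Hom}(p_I,A)$ is a bijection. Up to isomorphism the maps $p_I$ form a set, so the algebras form a reflective subcategory of $\mathbf{Set}^{\mathbf D}$ [AR, §1.C]. Let $K_{\mathbf D}$ be the reflection. Then $F(I)=K_{\mathbf D}P(I)$ is the free algebra on $I$.

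**Lemma 2.1.** *If $|I|<\kappa$, the unit $P(I)\to F(I)$ is $p_I$. In general it is the filtered colimit in $\mathbf{Set}^{\mathbf D}$ of the maps $p_{I'}$, where $I'\subseteq I$ and $|I'|<\kappa$.*

*Proof.* Corepresentable functors are algebras, which gives the first claim. The colimit in the second claim is $\kappa$-filtered, so it commutes with $\kappa$-small products. Hence $\operatorname{colim}\mathbf D(T_{I'},-)$ is an algebra. It has the same maps into any algebra as $\operatorname{colim}P(I')=P(I)$. ∎

We return to the theory $\mathbf T$ in $\mathbf V$. Each degree $\theta$ gives a discrete theory $\mathbf T_\theta$, with the same objects and with $\mathbf T_\theta(a,b)=\mathbf T(a,b)_\theta$. A map of degrees $\alpha\colon\xi\to\theta$ gives a functor $\alpha^*\colon\mathbf T_\theta\to\mathbf T_\xi$ which fixes the objects and preserves the projections.

A $\mathbf T$-diagram $X$ amounts to functors $X_\theta\colon\mathbf T_\theta\to\mathbf{Set}$ together with natural maps $X_\theta\to X_\xi\circ\alpha^*$, functorial in $\alpha$. It is a strict algebra if and only if every $X_\theta$ is one. We abbreviate $K_{\mathbf T_\theta}$ to $K_\theta$.

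**Proposition 2.2.** *The inclusion $J\colon\mathbf{Alg}_{\mathbf T}\to\mathbf V^{\mathbf T}$ has a left adjoint $K$. In degree $\theta$, the unit $X\to KX$ is the unit $X_\theta\to K_\theta X_\theta$.*

*Proof.* The functor $(K_\xi X_\xi)\circ\alpha^*$ is a $\mathbf T_\theta$-algebra. Therefore the composite
$$X_\theta\to X_\xi\circ\alpha^*\to(K_\xi X_\xi)\circ\alpha^*$$
extends uniquely over $K_\theta X_\theta$. By uniqueness these extensions are functorial in $\alpha$, so they define a strict algebra $KX$. A map from $X$ to a strict algebra extends uniquely over $KX$ in each degree. These extensions are compatible with every $\alpha$, again by uniqueness. ∎

It follows that $\mathbf{Alg}_{\mathbf T}$ is complete and cocomplete. A colimit is obtained by applying $K$ to the colimit of diagrams, so in degree $\theta$ it is the colimit of $\mathbf T_\theta$-algebras. Limits and $\kappa$-filtered colimits are computed in $\mathbf V^{\mathbf T}$.

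## 3. Model category for homotopy algebras

A $\mathbf T$-diagram is the same as a simplicial functor to $\mathbf{Spaces}$ from the simplicial category whose objects are the pairs $(c,a)$ and whose space of maps from $(c,a)$ to $(c',b)$ is $\coprod_{c'\to c}\mathbf T(a,b)(c')$. So $\mathbf V^{\mathbf T}$ has a projective model structure, with weak equivalences and fibrations detected on the spaces $X(a)(c)$ [Lu, §A.3.3]. It is simplicial, combinatorial and left proper. Its generating cofibrations are
$$\mathbf T(a,-)\times c\times\partial\Delta[n]\longrightarrow\mathbf T(a,-)\times c\times\Delta[n].$$
A diagram is *cellular* if it is obtained from $\emptyset$ by a transfinite composite of pushouts of these maps. The small object argument gives a natural trivial fibration $QX\to X$ with $QX$ cellular.

Arbitrary products preserve weak equivalences between Kan complexes. Hence a fibrant diagram which is weakly equivalent to a homotopy algebra is itself a homotopy algebra.

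**Definition 3.1.** A map $X\to Y$ in $\mathbf V^{\mathbf T}$ is a *local equivalence* if the map of simplicial function complexes $\operatorname{Map}(QY,Z)\to\operatorname{Map}(QX,Z)$ is a weak equivalence for every homotopy algebra $Z$.

Consider the maps of cofibrant diagrams
$$\coprod_{i\in I}\mathbf T(T_{s(i)},-)\times c\longrightarrow\mathbf T(T_I,-)\times c,\qquad |I|<\kappa,\quad c\in\mathbf C.$$
Applying $\operatorname{Map}(-,Z)$ gives the maps $(*)$ for $Z$, evaluated at $c$. The left Bousfield localization at these maps exists by [Lu, A.3.7.3], and we denote it by $\mathbf V^{\mathbf T}_{\rm loc}$. As in [Ba, §5], its fibrant objects are the homotopy algebras and its weak equivalences are the local equivalences.

We need the following standard facts.

**Proposition 3.2.**

(i) *Local equivalences include the weak equivalences, satisfy two-out-of-three, and are closed under retracts. A local equivalence between homotopy algebras is a weak equivalence.*

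(ii) *Local equivalences are closed under coproducts, filtered colimits, and diagonals of simplicial objects, all formed in $\mathbf V^{\mathbf T}$.*

(iii) *Let $(G,H)$ be a Quillen pair between the projective diagram categories of two theories, possibly over different categories $\mathbf C$. If the right adjoint $H$ preserves homotopy algebras, then $G$ preserves local equivalences between cofibrant diagrams.*

*Proof.* Part (i) holds in any left Bousfield localization; see [Hi, 3.2.13] for its last sentence.

The three constructions in (ii) are computed objectwise, and in $\mathbf{Spaces}$ each is a homotopy colimit [BK, Ch. XII]. They are therefore homotopy colimits of diagrams. The homotopy function complex $\operatorname{RMap}(-,Z)$ turns these into homotopy limits, which preserve weak equivalences.

Part (iii) follows from the natural equivalence $\operatorname{RMap}(GX,Z)\simeq\operatorname{RMap}(X,HZ)$ for $X$ cofibrant and $Z$ fibrant. ∎

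## 4. Degreewise local equivalences

Section 3 applies to each $\mathbf T_\theta$, regarded as a theory in $\mathbf{Spaces}$. So it makes sense to ask whether a map of set-valued functors on $\mathbf T_\theta$ is a local equivalence.

**Proposition 4.1.** *Let $f\colon X\to Y$ be a map of $\mathbf T$-diagrams. If $f_\theta$ is a local equivalence in $\mathbf{Spaces}^{\mathbf T_\theta}$ for every degree $\theta$, then $f$ is a local equivalence.*

If $\mathbf C$ is a point and $\mathbf T$ is discrete, this is immediate from (3.2)(ii), since $X$ is the diagonal of $[n]\mapsto X_n$. In general the theory varies with the degree, and we use a resolution.

*Proof.* Let $\mathbf G$ be the ordinary category with objects $(\theta,a)$, in which a map $(\theta,a)\to(\xi,b)$ is a pair $(\alpha,u)$ with $\alpha\colon\xi\to\theta$ and $u\in\mathbf T_\xi(a,b)$. Composition is given by
$$(\beta,v)\circ(\alpha,u)=(\alpha\beta,\ v\circ\beta^*u).$$
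By Section 2, $\mathbf V^{\mathbf T}=\mathbf{Set}^{\mathbf G}$. Thus $\mathbf{Spaces}^{\mathbf G}$ is the category of simplicial objects in $\mathbf V^{\mathbf T}$. We give it the projective model structure for $\mathbf G$-diagrams of spaces.

Restriction $i_\theta^*$ along the inclusion $i_\theta\colon\mathbf T_\theta\to\mathbf G$ has a left adjoint $i_{\theta!}$. Since $\mathbf G((\theta,a),(\xi,b))=\coprod_{\alpha}\mathbf T_\xi(a,b)$, the coend formula for left Kan extensions gives
$$i_\xi^*\,i_{\theta!}\ \cong\coprod_{\alpha\colon\xi\to\theta}\alpha_!,\tag{$**$}$$
where $\alpha_!$ is left Kan extension along $\alpha^*\colon\mathbf T_\theta\to\mathbf T_\xi$. In particular $i_\xi^*$ takes corepresentables to coproducts of corepresentables. As it also preserves colimits and products with spaces, it preserves cofibrant objects.

Let $\mathcal W$ be the class of maps $g$ in $\mathbf{Spaces}^{\mathbf G}$ such that every $i_\theta^*g$ is a local equivalence between cofibrant diagrams. Let
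$$\bot=\coprod_\theta i_{\theta!}\,i_\theta^*$$
be the comonad associated with restriction along $\coprod_\theta\mathbf T_\theta\to\mathbf G$. Let $d\colon\mathbf{Spaces}^{\mathbf G}\to\mathbf V^{\mathbf T}$ be the diagonal:
$$(dW)(a)_{(c,n)}=W((c,n),a)_n.$$
By the realization lemma for bisimplicial sets, $d$ preserves weak equivalences.

1) *If $g\in\mathcal W$, then $\bot g\in\mathcal W$.* Restriction along $\alpha^*$ preserves fibrations, weak equivalences and homotopy algebras. By (3.2)(iii), $\alpha_!$ takes local equivalences between cofibrant diagrams to maps of the same kind. Now apply $(**)$ and (3.2)(ii).

2) *If $g\in\mathcal W$, then $d\bot g$ is a local equivalence.* The functor $d$ is geometric realization, so its right adjoint sends $Z$ to the simplicial object $[k]\mapsto Z^{\Delta[k]}$. For $\theta=(c,n)$, the right adjoint of $d\,i_{\theta!}$ therefore sends $Z$ to a $\mathbf T_\theta$-diagram with values
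$$a\longmapsto Z(a)(c)^{\Delta[n]},$$
on which the projections act through their action on $Z$. The functor $(-)^{\Delta[n]}$ preserves products, fibrations, trivial fibrations, and weak equivalences between Kan complexes. So this right adjoint is right Quillen and preserves homotopy algebras. By (3.2)(iii), each $d\,i_{\theta!}\,i_\theta^*g$ is a local equivalence. Their coproduct is $d\bot g$.

3) *If $g\in\mathcal W$, then $dg$ is a local equivalence.* For any $W$, the augmented simplicial object $\bot^{\bullet+1}W\to W$ acquires an extra degeneracy on restriction to $\coprod_\theta\mathbf T_\theta$. That subcategory contains every object of $\mathbf G$. Hence the diagonal of $\bot^{\bullet+1}W$ maps to $W$ by a weak equivalence.

The functor $d$ preserves weak equivalences and commutes with diagonals. Thus $dg$ is weakly equivalent to the diagonal of $[k]\mapsto d\bot^{k+1}g$. Each of these maps is a local equivalence by steps 1 and 2, so (3.2)(ii) applies.

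4) Regard $f$ as a map of discrete diagrams in $\mathbf{Spaces}^{\mathbf G}$, so that $df=f$. Let $g$ be its image under a cofibrant replacement functor. Each $i_\theta^*g$ is a map of cofibrant diagrams weakly equivalent to $f_\theta$, so $g\in\mathcal W$. By step 3, $dg$ is a local equivalence. It is weakly equivalent to $f$, which completes the proof. ∎

We will verify the hypothesis of (4.1) using the following notion.

**Definition 4.2.** Let $\mathbf D$ be a discrete theory. A *homotopy basis* of a functor $X\colon\mathbf D\to\mathbf{Set}$ is a map $P(I)\to X$ which is a local equivalence in $\mathbf{Spaces}^{\mathbf D}$.

**Lemma 4.3.**

(i) *For every $I$, the unit $P(I)\to F(I)$ is a homotopy basis.*

(ii) *Every coproduct of corepresentable functors has a homotopy basis.*

(iii) *If $X$ has a homotopy basis, then $X\to K_{\mathbf D}X$ is a local equivalence.*

*Proof.* The maps $p_I$ with $|I|<\kappa$ are local equivalences by the definition of a homotopy algebra. Taking filtered colimits gives (i), by (2.1) and (3.2)(ii). Taking coproducts gives (ii).

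For (iii), let $b\colon P(I)\to X$ be a homotopy basis and let $A$ be a set-valued strict algebra. Then $A$ is a homotopy algebra. For any set-valued $Y$, the space $\operatorname{Map}(QY,A)$ is the discrete set $\operatorname{Hom}(\pi_0QY,A)=\operatorname{Hom}(Y,A)$. So $\operatorname{Hom}(b,A)$ is a bijection for every such $A$, and $K_{\mathbf D}b\colon F(I)\to K_{\mathbf D}X$ is an isomorphism. By (i), the composite $P(I)\to X\to K_{\mathbf D}X$ is a local equivalence. Now use two-out-of-three. ∎

Combining (2.2), (4.1) and (4.3)(iii) gives:

**Corollary 4.4.** *Let $X$ be a $\mathbf T$-diagram with a homotopy basis $P(I_\theta)\to X_\theta$ in each degree. Then $X\to KX$ is a local equivalence, and the composites $P(I_\theta)\to(KX)_\theta$ are homotopy bases.*

No compatibility between the bases in different degrees is required.

## 5. Strict and homotopy algebras

By a *horn* we mean a map of diagrams
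$$h\colon\mathbf T(T_s,-)\times c\times\Lambda^k[n]\longrightarrow\mathbf T(T_s,-)\times c\times\Delta[n].$$
An *anodyne extension of algebras* is a transfinite composite of pushouts of the maps $Kh$, all colimits being formed in $\mathbf{Alg}_{\mathbf T}$.

A map $A\to B$ of strict algebras has the right lifting property with respect to every $Kh$ exactly when all the maps $A(T_s)(c)\to B(T_s)(c)$ are Kan fibrations. Since products of Kan fibrations are Kan fibrations, this means that it is a fibration of diagrams. We then call it a *fibration*.

The domains of the maps $Kh$ are $\kappa$-presentable in $\mathbf{Alg}_{\mathbf T}$. So the small object argument factors every map of strict algebras, functorially, as an anodyne extension followed by a fibration. In particular there is a natural anodyne extension $A\to RA$ with $RA\in\mathbf{Alg}^f_{\mathbf T}$.

An anodyne extension need not be a weak equivalence; an example occurs in the proof of (6.2). Quillen's path object argument does give the following.

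**Lemma 5.1.** *Let $j\colon A\to B$ be a map in $\mathbf{Alg}^f_{\mathbf T}$ with the left lifting property with respect to fibrations of strict algebras. Then $j$ is a weak equivalence.*

*Proof.* Lifting against $A\to\ast$ gives $r\colon B\to A$ with $rj=\mathrm{id}$. The diagram $B^{\Delta[1]}$ is a strict algebra, and $B^{\Delta[1]}\to B\times B$ is a fibration. Lift $(\mathrm{id},jr)\colon B\to B\times B$ through this fibration, extending the constant homotopy on $A$. This shows that $j$ is objectwise a simplicial homotopy equivalence. ∎

We can now state the projective case of Theorem 1.3 with an explicit functor $L$.

**Theorem 5.2.** *Put $L=RKQ$. For a homotopy algebra $X$, the natural maps*
$$X\longleftarrow QX\longrightarrow LX$$
*are weak equivalences of homotopy algebras. For $A\in\mathbf{Alg}^f_{\mathbf T}$, there are natural weak equivalences*
$$LA\longrightarrow RA\longleftarrow A$$
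*in $\mathbf{Alg}^f_{\mathbf T}$.*

The theorem rests on the next lemma.

**Lemma 5.3.** *Let $X$ be a cellular diagram and $KX\to B$ an anodyne extension of algebras. Then the composite $X\to KX\to B$ is a local equivalence.*

*Proof of Theorem 5.2, given Lemma 5.3.* Since $QX\to X$ is a trivial fibration, $QX$ is a homotopy algebra. By the lemma, $QX\to RKQX$ is a local equivalence. Its target is also a homotopy algebra, so it is a weak equivalence by (3.2)(i).

Let $A\in\mathbf{Alg}^f_{\mathbf T}$. The map $A\to RA$ is a weak equivalence by (5.1). The map $QA\to A$ has an adjoint $KQA\to A$, and applying $R$ gives $LA\to RA$. The composites $QA\to LA\to RA$ and $QA\to A\to RA$ agree. Hence $LA\to RA$ is a weak equivalence by two-out-of-three. ∎

*Proof of Lemma 5.3.* Write the extension as a sequence
$$KX=A^0\to A^1\to\cdots\to A^\lambda=B$$
in $\mathbf{Alg}_{\mathbf T}$, continuous at limit ordinals, in which each successor step attaches one horn. We prove two statements together by induction on $\beta\le\lambda$.

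(a) The map $X\to A^\beta$ is a local equivalence.

(b) For each $\theta$ there is a homotopy basis $P(I^\beta_\theta)\to A^\beta_\theta$ extending those already chosen. That is, for $\gamma<\beta$ we have $I^\gamma_\theta\subseteq I^\beta_\theta$, compatibly with $A^\gamma\to A^\beta$.

1) *The case $\beta=0$.* In degree $\theta$, attaching a generating cofibration adds disjoint copies of a functor $\mathbf T_\theta(a,-)$. So $X_\theta$ is a coproduct of corepresentables, and it has a homotopy basis by (4.3)(ii). Both statements follow from (4.4).

2) *Successor ordinals.* Suppose $A^{\beta+1}$ is the pushout of $A^\beta$ along $Kh$. Let $Y$ be the corresponding pushout along $h$ in $\mathbf V^{\mathbf T}$, so that $A^{\beta+1}=KY$. The map $A^\beta\to Y$ is a weak equivalence, because $h$ is objectwise a trivial cofibration of spaces.

In degree $\theta$ we have
$$Y_\theta=A^\beta_\theta\sqcup P(N_\theta),\qquad N_\theta=(c\times\Delta[n])_\theta\smallsetminus(c\times\Lambda^k[n])_\theta,$$
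where all elements of $N_\theta$ have sort $s$. Put $I^{\beta+1}_\theta=I^\beta_\theta\sqcup N_\theta$. By (3.2)(ii), $P(I^{\beta+1}_\theta)\to Y_\theta$ is a homotopy basis. Applying (4.4) to $Y$ gives (a) and (b) for $\beta+1$.

3) *Limit ordinals.* Let $Y=\operatorname{colim}_{\gamma<\beta}A^\gamma$, formed in $\mathbf V^{\mathbf T}$, so that $A^\beta=KY$. Put $I^\beta_\theta=\bigcup_{\gamma<\beta}I^\gamma_\theta$. The maps $X\to Y$ and $P(I^\beta_\theta)\to Y_\theta$ are filtered colimits of the local equivalences supplied by (a) and (b). They are local equivalences by (3.2)(ii). Applying (4.4) to $Y$ gives (a) and (b) for $\beta$. ∎

## 6. Model categories of strict algebras

Let $\mathbf{Alg}^\sharp_{\mathbf T}$ be the category of strict algebras $A$ equipped with a chosen filler for every map $\Lambda^k[n]\to A(T_s)(c)$. Morphisms are required to preserve the chosen fillers. No condition relates the fillers to the operations of $\mathbf T$ or to the maps of $\mathbf C$.

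This is the category of models of a small limit sketch, so it is locally presentable [AR, 1.52]. The forgetful functor $J^\sharp\colon\mathbf{Alg}^\sharp_{\mathbf T}\to\mathbf V^{\mathbf T}$ preserves limits and $\kappa$-filtered colimits. Hence it has a left adjoint $K^\sharp$ [AR, 1.66].

**Theorem 6.1.**

(i) *The objectwise weak equivalences and fibrations define a combinatorial model structure on $\mathbf{Alg}^\sharp_{\mathbf T}$, and*
$$K^\sharp\colon\mathbf V^{\mathbf T}_{\rm loc}\rightleftarrows\mathbf{Alg}^\sharp_{\mathbf T}\colon J^\sharp$$
*is a Quillen equivalence.*

(ii) *If the objectwise weak equivalences and fibrations define a model structure on $\mathbf{Alg}_{\mathbf T}$, then $K\colon\mathbf V^{\mathbf T}_{\rm loc}\rightleftarrows\mathbf{Alg}_{\mathbf T}\colon J$ is a Quillen equivalence.*

*Proof.* By the transfer theorem [Hi, 11.3.2], the model structure in (i) exists if every map of $\mathbf{Alg}^\sharp_{\mathbf T}$ with the left lifting property against fibrations is a weak equivalence.

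For $B\in\mathbf{Alg}^\sharp_{\mathbf T}$, choose fillers in $B^{\Delta[1]}$ as follows. A horn lying in the subobject $B$ of constant paths keeps its filler from $B$. For any other horn, lift the chosen filler of its image in $B\times B$. Then both maps $B\to B^{\Delta[1]}\to B\times B$ preserve fillers. As all objects are fibrant, the proof of (5.1) now applies in $\mathbf{Alg}^\sharp_{\mathbf T}$.

In both (i) and (ii), the right adjoint preserves trivial fibrations and sends fibrant objects to homotopy algebras. An objectwise fibration between homotopy algebras is a fibration in $\mathbf V^{\mathbf T}_{\rm loc}$ [Hi, 3.3.16]. So the right adjoints also preserve fibrations between fibrant objects, which suffices for a Quillen pair [Hi, 8.5.4].

The right adjoints reflect weak equivalences between fibrant objects, by (3.2)(i). By [Ho, 1.3.16], it remains to show that the derived unit is a local equivalence at every cofibrant $X$. Passing to retracts, we may assume that $X$ is cellular.

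In (ii), $R$ is a fibrant replacement functor. The derived unit is therefore $X\to RKX$, and (5.3) applies.

In (i), the derived unit is the unit $X\to K^\sharp X$. Factor the induced map of strict algebras as
$$KX\longrightarrow B\xrightarrow{\ q\ }K^\sharp X,$$
an anodyne extension followed by a fibration. Choose fillers in $B$ by lifting those of $K^\sharp X$, so that $q$ preserves fillers. Then $X\to B$ extends to a map $t\colon K^\sharp X\to B$ in $\mathbf{Alg}^\sharp_{\mathbf T}$, and $qt=\mathrm{id}$ by the universal property. Thus the unit is a retract of $X\to B$, which is a local equivalence by (5.3). ∎

The model structure assumed in (ii) exists for the theories of [Ba], so (ii) contains [Ba, Thm. 6.4]. In general it can fail to exist in a strong sense.

**Proposition 6.2.** *There is a discrete $\aleph_1$-ary theory in $\mathbf{Spaces}$ for which $\mathbf{Alg}_{\mathbf T}$ has no model structure with all of the following properties:*

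(a) *fibrations are objectwise fibrations;*

(b) *objectwise trivial fibrations are weak equivalences;*

(c) *weak equivalences between objects of $\mathbf{Alg}^f_{\mathbf T}$ are objectwise weak equivalences.*

*In particular, neither the projective nor the local model structure on diagrams transfers to $\mathbf{Alg}_{\mathbf T}$.*

*Proof.* Take the theory with three sorts $G,X,Y$, an involution $\sigma$ of $G$, and an operation $\mu\colon G\times X^{\mathbb N}\to Y$ satisfying $\mu(\sigma g,x)=\mu(g,x)$. A strict algebra is a triple of spaces $(G,X,Y)$ with an involution of $G$ and a map $(G/\sigma)\times X^{\mathbb N}\to Y$.

Suppose there is a model structure satisfying (a)–(c). Let $X\to X'$ and $Y\to Y'$ be trivial cofibrations of spaces. The maps from $(G,X,Y)$ to
$$\Bigl(G,\ X',\ Y\sqcup_{(G/\sigma)\times X^{\mathbb N}}\bigl((G/\sigma)\times X'^{\,\mathbb N}\bigr)\Bigr)\qquad\text{and}\qquad(G,X,Y')$$
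have the left lifting property against objectwise fibrations. By (a), they are weak equivalences in this model structure.

Applying the first construction to the terminal algebra and $\ast\to\ell$ gives a weak equivalence
$$\ast\longrightarrow A=(\ast,\ell,\ell^{\mathbb N}).$$
Let $E$ be a contractible Kan complex with a free involution, and put $B=E/\sigma\simeq K(\mathbb Z/2,1)$. Embed $B$ in a contractible Kan complex $D$. The inclusion $B\times\ell^{\mathbb N}\subseteq D\times\ell^{\mathbb N}$ defines an algebra
$$A'=(E,\ \ell,\ D\times\ell^{\mathbb N}).$$
The projection $A'\to A$ is an objectwise trivial fibration, hence a weak equivalence by (b).

Choose a trivial cofibration $\ell\to\ell'$ with $\ell'$ a Kan complex, and put
$$Y=(D\times\ell^{\mathbb N})\sqcup_{B\times\ell^{\mathbb N}}(B\times\ell'^{\,\mathbb N}).$$
Choose also a trivial cofibration $Y\to Y'$ with $Y'$ a Kan complex. The two constructions above give a weak equivalence $A'\to A''=(E,\ell',Y')$. By two-out-of-three, $A''\to\ast$ is a weak equivalence. So $Y'$ is contractible by (c).

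However, $D$ and $\ell'^{\,\mathbb N}$ are contractible, so $Y$ is weakly equivalent to the join of $B$ and $\ell^{\mathbb N}$. Since $\ell^{\mathbb N}$ is disconnected, this join has the suspension of $B$ as a retract. Hence $H_2(Y')\ne0$, a contradiction. ∎

## 7. Change of the base category

Say that a model category *admits rigidification* if the conclusion of Theorem 1.3 holds for every theory in it.

**Lemma 7.1.** *If a left proper model category $\mathbf M$ admits rigidification, then so does every left Bousfield localization $\mathbf M'$ of it.*

*Proof.* The theories in $\mathbf M$ and $\mathbf M'$ are the same. The fibrant objects of $\mathbf M'$ are the local fibrant objects of $\mathbf M$, and the two classes of weak equivalences agree between such objects [Hi, 3.4.1, 3.2.13]. So $\mathbf{Alg}^h_{\mathbf T}$ and $\mathbf{Alg}^f_{\mathbf T}$ for $\mathbf M'$ are the full subcategories of those for $\mathbf M$ on the algebras with local values. These subcategories are closed under weak equivalences. Therefore $L$ and the two zigzags restrict to them. ∎

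**Lemma 7.2.** *Let $\Phi\colon\mathbf M\to\mathbf N$ and $\Psi\colon\mathbf N\to\mathbf M$ be functors between model categories, both preserving fibrant objects and weak equivalences between them. Assume that*

- *$\Phi$ preserves all products;*
- *$\Psi$ preserves finite products, and all products of fibrant objects;*
- *there is a natural map $\nu\colon\mathrm{id}\to\Psi\Phi$ which is a weak equivalence on fibrant objects.*

*If $\mathbf N$ admits rigidification, then so does $\mathbf M$.*

*Proof.* Let $\mathbf T$ be a theory in $\mathbf M$. Applying $\Phi$ to its hom-objects gives a theory $\Phi\mathbf T$ in $\mathbf N$. Applying $\Phi$ objectwise gives a functor $\Phi_*$ from $\mathbf T$-diagrams to $\Phi\mathbf T$-diagrams.

By naturality $\nu$ is compatible with finite products, so it gives an enriched functor $\mathbf T\to\Psi\Phi\mathbf T$. Applying $\Psi$ objectwise and restricting along this functor defines a functor $\Psi_*$ from $\Phi\mathbf T$-diagrams to $\mathbf T$-diagrams.

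By the hypotheses, $\Phi_*$ and $\Psi_*$ preserve homotopy algebras, strict algebras with fibrant values, and weak equivalences between these. Moreover $\nu$ gives a natural weak equivalence $X\to\Psi_*\Phi_*X$ for every homotopy algebra $X$.

Let $J'$ and $L'$ be the functors for $\Phi\mathbf T$, and put $L=\Psi_*L'\Phi_*$. Then $JL=\Psi_*J'L'\Phi_*$ and $LJ=\Psi_*L'J'\Phi_*$. Each is joined by natural weak equivalences to $\Psi_*\Phi_*$, and hence to the identity. ∎

*Proof of Theorem 1.3.* Theorem 5.2 gives case (1). Together with (7.1), it gives the projective half of case (2).

For the injective half we use the bar and cobar constructions; for the latter as an injective fibrant replacement, compare [Sh]. For $X\in\mathbf V$, let $BX$ be the diagonal of the standard resolution
$$[k]\longmapsto\coprod_{c_0\to\cdots\to c_k}c_0\times X(c_k).$$
The augmentation $BX\to X$ is a weak equivalence [Ba, §3]. If $X\to Y$ is a monomorphism, the skeletal filtration expresses $BX\to BY$ as a composite of pushouts of coproducts of the maps
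$$c_0\times\bigl(X(c_k)\times\Delta[k]\ \cup\ Y(c_k)\times\partial\Delta[k]\bigr)\longrightarrow c_0\times Y(c_k)\times\Delta[k],$$
indexed by the chains containing no identity arrow. These maps are projective cofibrations.

The functor $B$ preserves colimits and products with spaces, so it has a right adjoint $\Psi$ given by $(\Psi Z)(c)=\operatorname{Map}(Bc,Z)$. By the preceding paragraph, $\Psi$ is right Quillen from the projective to the injective structure. The augmentation gives a natural map $Z\to\Psi Z$. It is a weak equivalence for projectively fibrant $Z$, because $Bc\to c$ is a weak equivalence of projectively cofibrant objects. Now apply (7.2) with $\mathbf M$ the injective structure, $\mathbf N$ the projective structure and $\Phi$ the identity. Then (7.1) completes case (2).

For case (3), let $\mathbf N$ be the model category of complete Segal spaces. It is a left Bousfield localization of the injective structure on simplicial presheaves on $\Delta$. Let $\Delta'[n]$ be the nerve of the contractible groupoid with objects $0,\dots,n$. Joyal and Tierney [JT, Thms. 4.11, 4.12] prove that
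$$(\Phi X)_{m,n}=\operatorname{Hom}(\Delta[m]\times\Delta'[n],X),\qquad(\Psi Z)_m=Z_{m,0}$$
define right Quillen functors from the Joyal structure to $\mathbf N$ and back. Since $\Psi\Phi\cong\mathrm{id}$, (7.2) applies.

For case (4), let $\mathbf N$ be the Joyal structure, $\Phi$ the nerve and $\Psi$ the fundamental category. Again $\Psi\Phi\cong\mathrm{id}$, and both functors preserve fibrant objects and weak equivalences between them. The nerve preserves all products and $\Psi$ preserves finite ones. On a quasi-category, $\Psi$ gives the homotopy category. Its morphisms are edges modulo a relation witnessed by a single $2$-simplex, so $\Psi$ preserves all products of quasi-categories. Thus (7.2) applies once more. ∎

**Note 7.3.** Every combinatorial model category is Quillen equivalent to one in case (2) [Du]. Some hypothesis on the model category itself is still needed. Let $G$ be a nontrivial finite group, and give $G$-simplicial sets the model structure detected on the fixed points of all subgroups. Take the one-sorted finitary theory with the equation $x=y$. The diagram with value $\ast$ at the empty product and $EG$ at all other objects is a homotopy algebra. A strict algebra is empty or a point, and $EG$ is equivalent to neither.

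## 8. Monads and $\infty$-categorical theories

Let $\mathbf T$ be a theory in $\mathbf{Spaces}$ whose hom-spaces are Kan complexes, and let $N\mathbf T$ be its coherent nerve. The localization of $\mathbf{Spaces}^{\mathbf T}$ is $\operatorname{Fun}(N\mathbf T,\mathcal S)$ [Lu, 4.2.4.4], [DK]. A full subcategory of the fibrant objects which is closed under weak equivalences localizes to the corresponding full subcategory. Products of Kan complexes are products in $\mathcal S$. So the localization of $\mathbf{Alg}^h_{\mathbf T}$ is the $\infty$-category of functors $N\mathbf T\to\mathcal S$ preserving $\kappa$-small products.

*Proof of Corollary 1.4.* Present $\operatorname{Fun}(\mathcal P^{\rm op},\mathcal S)$ by the injective model structure on simplicial presheaves over a simplicial category modelling $\mathcal P$. For each object $s$ of $\mathcal P$, choose a fibrant presheaf $T_s$ modelling its Yoneda image. Let $\mathbf T$ be the full simplicial subcategory on a set of representatives for the $\kappa$-small products of the $T_s$. This is a $\kappa$-ary theory.

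Its objects are fibrant and cofibrant, and their products are homotopy products. The Yoneda embedding is fully faithful and preserves products, so $N\mathbf T\simeq\mathcal P$. The claim follows from Theorem 1.3 and the paragraph above. ∎

For the last corollary we must control sizes. Let $\kappa$ be the chosen inaccessible cardinal and let $\mathbf T$ be a skeleton of $\mathbf F^{\rm op}$. It is a discrete $\kappa$-ary theory with one sort $T_1$ and with small hom-sets. Its strict algebras with small values are the simplicial algebras over the monad [Li]. Call a diagram *essentially small* if its values are weakly equivalent to small simplicial sets.

**Lemma 8.1.** *Every essentially small $B\in\mathbf{Alg}^f_{\mathbf T}$ receives a weak equivalence from some $A\in\mathbf{Alg}^f_{\mathbf T}$ with small values.*

*Proof.* We use the usual construction of a free resolution by skeleta. Choose a trivial fibration $r\colon B(T_1)\to M$ onto a minimal Kan complex [Ho, §3.5]. Homotopy equivalent minimal complexes are isomorphic, so $M$ is small.

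Starting with the initial algebra $A^{-1}$, we construct algebras $A^n$ over $B$. To form $A^n$, attach to $A^{n-1}$ a copy of $K(\mathbf T(T_1,-)\times\Delta[n])$ along its boundary, one for each commutative square from $\partial\Delta[n]\to\Delta[n]$ to $A^{n-1}(T_1)\to M$. Extend the map to $B$ by lifting through $r$.

In degree $m$ this adjoins a small set of free generators, and it adjoins none if $m<n$. So $A=\operatorname{colim}A^n$ has $A_m=A^m_m$, which is small by (2.1). Every map $\partial\Delta[n]\to A(T_1)$ comes from $A^{n-1}$, since $A^{n-1}\to A$ is an isomorphism in degrees below $n$. By construction, therefore, $A(T_1)\to M$ is a trivial fibration.

Thus $A(T_1)\to B(T_1)$ is a weak equivalence of Kan complexes. Taking products gives the same at every object of $\mathbf T$. ∎

*Proof of Corollary 1.5.* The zigzags of Theorem 5.2 restrict to essentially small algebras. So the essentially small objects of $\mathbf{Alg}^f_{\mathbf T}$ localize to the $\infty$-category in the statement. It remains to compare them with the objects having small values. Both classes form categories of fibrant objects, with objectwise fibrations and path objects $A^{\Delta[1]}$, and the inclusion is exact.

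We use Cisinski's approximation theorem [Ci, §7.6]. It states that an exact functor $\Phi$ between categories of fibrant objects induces an equivalence of $\infty$-categorical localizations if the following two conditions hold:

- $\Phi$ reflects weak equivalences;
- for every map $B\to\Phi A_0$ there are a map $A\to A_0$ and weak equivalences $B\leftarrow B'\to\Phi A$ over $\Phi A_0$.

The first condition is clear for our inclusion. For the second, take $A\to B$ as in (8.1), map $A$ to $A_0$ by composition, and put $B'=A$. ∎
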